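\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\CC}{\mathbb{C}}
\nc{\RR}{\mathbb{R}}
\nc{\ZZ}{\mathbb{Z}}
\nc{\TT}{\mathbb{T}}
\nc{\Gm}{\mathbb{G}_m}
\nc{\cO}{\mathcal{O}}
\nc{\cL}{\mathcal{L}}
\nc{\LS}{\mathrm{LS}}
\nc{\Sp}{\mathrm{Sp}}
\nc{\SL}{\mathrm{SL}}
\nc{\SO}{\mathrm{SO}}
\nc{\OO}{\mathrm{O}}
\nc{\Spin}{\mathrm{Spin}}
\nc{\sh}{\mathrm{sh}}
\nc{\Cl}{\on{Cl}}
\nc{\Sym}{\on{Sym}}
\nc{\Hom}{\on{Hom}}
\nc{\sHom}{\mathcal{H}om}
\nc{\sEnd}{\mathcal{E}nd}
\nc{\Spec}{\on{Spec}}
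\nc{\Maps}{\on{Maps}}
\nc{\QCoh}{\on{QCoh}}
\nc{\IndCoh}{\on{IndCoh}}
\nc{\RG}{R\Gamma}
\DeclareMathOperator*{\colim}{colim}

\title[The spectral Weil representation and its anomaly]{The spectral Weil representation in the Betti setting and its anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a symplectic representation of a complex reductive group $G$, and $\Sigma$ a closed oriented surface of positive genus. When $W$ has a $G$-stable polarization, Ben-Zvi, Sakellaridis and Venkatesh attach to it an $L$-sheaf on the stack $\LS_G$ of $G$-local systems on $\Sigma$. They raise the problem of doing without the polarization.

We solve this problem in the Betti setting and determine the exact obstruction. For every $W$, we construct the $L$-sheaf on a $\mu_2$-gerbe over $\LS_G$, as the dual of a spinor module for the Clifford algebra of $\RG(\Sigma,W)[1]$. We prove an index formula which identifies the class of this gerbe with
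$$
\int_\Sigma c_2(W) \in H^2(\LS_G;\ZZ/2).
$$
For connected $G$, we deduce that an $L$-sheaf exists on $\LS_G$ itself if and only if $c_2(W)$ is a square modulo $2$, that is, if and only if Witten's anomaly vanishes. This covers the spectral sides of the Gross--Prasad and triple product periods. When the anomaly does not vanish and the genus is at least $3$, no dense open substack carries an $L$-sheaf.
\end{abstract}

\maketitle

\section{Introduction}

\ssec{The main results}

Let $\Sigma$ be a closed connected oriented surface of genus $g \geq 1$, and $\LS_G$ the derived stack of Betti local systems on $\Sigma$ for a complex reductive group $G$. A symplectic representation $W \neq 0$ of $G$ defines a perfect complex $E_W$ on $\LS_G$, with fiber
$$
E_{W,\rho} = \RG(\Sigma, W_\rho)[1]
$$
at a local system $\rho$. Poincar\'e duality equips $E_W$ with a nondegenerate symmetric form, so there is a sheaf of Clifford algebras $\Cl(E_W)$.

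\medskip

This paper determines when $\Cl(E_W)$ has a \emph{spinor module}, and constructs the module when it does. The question comes from relative Langlands duality.

\sssec{}

Suppose first that $W = X \oplus X^*$ for a representation $X$ of $G$. Ben-Zvi, Sakellaridis and Venkatesh \cite[\S 11]{BZSV} define the \emph{$L$-sheaf}
\begin{equation} \label{eqn:BZSV}
\cL_X := (\pi_* \omega_{\LS^X})^{\sh},
\hspace{.6cm}
\pi: \LS^X := \Maps(\Sigma, X/G) \longrightarrow \LS_G,
\end{equation}
where $\sh$ denotes shearing with respect to the scaling action on $X$. They view $\cL_X$ as the \emph{spectral quantization} of $W$, and set the goal of extending spectral quantization to spaces with no polarization \cite[\S 1.1.3]{BZSV}. For a symplectic representation, this asks for a spectral counterpart of the Weil representation, which should geometrize the square root of the central value $L(1/2, \rho, W)$.

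\sssec{}

The Clifford algebra says what such an object must be. The cohomology of its fiber at $\rho$ is the tensor product of the ordinary Clifford algebra of $H^1(\Sigma,W_\rho)$ and the Weyl algebra of $H^0(\Sigma,W_\rho) \oplus H^2(\Sigma,W_\rho)$. This algebra has the simple module
\begin{equation} \label{eqn:Fock}
S\big(H^1(\Sigma,W_\rho)\big) \otimes \Sym H^0(\Sigma,W_\rho),
\end{equation}
where $S$ stands for spinors. A \emph{spinor module} is a $\Cl(E_W)$-module $N$, almost perfect over $\cO$, whose fibers have cohomology \eqref{eqn:Fock}. By an \emph{$L$-sheaf for $W$} we mean the Serre dual $\sHom(N,\omega)$ of a spinor module.

On the open locus where $H^0(\Sigma,W_\rho)=0$, the module $N$ is a vector bundle and $N \otimes N^\vee \simeq \bigwedge^\bullet H^1(\Sigma, W_\rho)$. The right hand side is the geometric central value.

\sssec{}

Denote by
$$
\kappa_W := \int_\Sigma c_2(W) \in H^2(\LS_G;\ZZ/2)
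$$
the integral over $\Sigma$ of the second Chern class of the universal bundle on $\LS_G \times \Sigma$ with fiber $W$. Call a class in $H^2(-;\ZZ/2)$ \emph{algebraic} if it is the reduction of the first Chern class of an algebraic line bundle.

\begin{thm} \label{thm:construction}
Let $G$ be a reductive group and $W$ a symplectic representation of $G$.
\begin{enumerate}
\item There is a $\mu_2$-gerbe $\widetilde{\LS}_G \to \LS_G$ of class $\kappa_W$ carrying an $L$-sheaf for $W$ on which $\mu_2$ acts by the sign character.
\item An open substack $U \subseteq \LS_G$ carries an $L$-sheaf for $W$ if and only if $\kappa_W|_U$ is algebraic. Any two $L$-sheaves on $U$ differ by a super line bundle.
\item If $W = X \oplus X^*$, then $\cL_X \otimes (\det X)^{1-g}$ is, up to parity, the pullback of the sheaf in \textup{(1)} along a section of the gerbe.
\end{enumerate}
\end{thm}

We call \emph{normalized} the $L$-sheaves obtained, up to parity, from sections of the gerbe. Two of them differ by a super line bundle of order at most $2$. For connected groups, the existence question has an answer that does not involve $\Sigma$.

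\begin{thm} \label{thm:anomaly}
Assume that $G$ is connected. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\LS_G$ carries an $L$-sheaf for $W$;
\item[(b)] $\LS_G$ carries a normalized $L$-sheaf for $W$;
\item[(c)] the class $c_2(W) \in H^4(BG;\ZZ/2)$ is a square;
\item[(d)] for every root $\alpha$, the integer $m_\alpha := \frac12 \sum_\lambda \langle \lambda, \alpha^\vee \rangle^2$ is even, the sum running over the weights of $W$ with multiplicity.
\end{enumerate}
If they fail and $g \geq 3$, then no dense open substack of $\LS_G$ carries an $L$-sheaf for $W$.
\end{thm}

\begin{rem}
Condition (d) is the cancellation of Witten's anomaly. It appears in the construction of Coulomb branches of noncotangent type \cite{BDFRT}, and (c) appears in \cite{Teleman}. We claim no novelty for the equivalence of these two conditions. The provisional notion of \emph{anomaly-free} in \cite[\S 5.1]{BZSV} asks that $c_2(W)$ be congruent to the square of an integral class, so it implies (c).
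\end{rem}

\begin{rem}
The idea that the geometric central value is a Clifford algebra, with the spinor module as its square root, is found in \cite{Lysenko} and developed in \cite{BZSV}. For the corresponding Fock spaces in physics, see \cite{Gaiotto}. On the automorphic side, Khan, Kinjo, Park and Safronov \cite{KKPS} have constructed period sheaves without a polarization, starting from a trivialization of the anomaly. Theorem \ref{thm:construction} is a spectral counterpart of their result for linear $W$.
\end{rem}

\begin{rem}
Spin structures on quadratic complexes, and the resulting twisted sheaves, were studied by Kuhn \cite{Kuhn} following Oh and Thomas \cite{OT}. As in those papers, we pass from a quadratic complex to the middle term of a self-dual model. Our main task is to compute the resulting gerbe on all of $\LS_G$. The index formula which does this (Theorem \ref{thm:index}) has well-known relatives over a field: Meyer's signature formula \cite{Meyer}, the relation between the Maslov index and $K_2$ \cite{PPS}, and the formula of \cite{AV} for the torsion of a $3$-manifold modulo squares. We do not use these results.
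\end{rem}

\ssec{Relative Langlands motivation}

\sssec{}

Think of $G$ as a Langlands dual group. The global conjecture of \cite[\S 12]{BZSV} predicts that the geometric Langlands equivalence matches period sheaves with $L$-sheaves. Its precise form requires the spectral side to be polarized; otherwise, only its ``square'' is formulated.

Several classical periods are dual to irreducible symplectic representations, which have no polarization. Theorem \ref{thm:anomaly} supplies their Betti $L$-sheaves.

\begin{example}
Condition (d) holds for $\SO_{2m} \times \Sp_{2n}$ acting on $\CC^{2m} \otimes \CC^{2n}$, a family containing the duals of the Gross--Prasad periods. It also holds for $\SL_2^3$ acting on $\CC^2 \otimes \CC^2 \otimes \CC^2$ (the triple product, $m_\alpha = 4$), for $\SL_6$ acting on $\bigwedge^3 \CC^6$ ($m_\alpha = 6$), and for $E_7$ acting on $\CC^{56}$ ($m_\alpha = 12$). It fails for $\Sp_{2n}$ acting on $\CC^{2n}$.
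\end{example}

\sssec{}

The last case occurs in a conjecture of Braverman, Finkelberg, Kazhdan and Travkin \cite[Conjecture 1.5.1]{BFKT} on the theta correspondence. They work with de Rham local systems and define the fibers of their sheaf using the Hodge filtration on $H^1$. That filtration is not algebraic on the Betti side, and Theorem \ref{thm:anomaly} shows that nothing replaces it. A Betti version of their sheaf with its Clifford action has to be twisted by $\kappa_W$, and Theorem \ref{thm:construction} constructs this twisted sheaf.

\sssec{}

Every hyperspherical variety is obtained from a symplectic representation by Whittaker induction \cite[\S 3]{BZSV}, so the linear case is the basic one. We do not treat the induction step here, nor the $\ell$-adic setting with its Frobenius structure.

\ssec{Structure of the paper}

After the preliminaries of Section \ref{sec:background}, we show in Section \ref{sec:spinors} that spinor modules for $E_W$ are equivalent to spinor bundles for a quadratic vector bundle $V_W$. Section \ref{sec:excision} states the index formula for $w_2(V_W)$, and uses an excision theorem for representation varieties to reduce it to a single example. That example, a sphere of local systems on the torus, is computed in Section \ref{sec:torus}. In Section \ref{sec:surfaces} we prove Theorems \ref{thm:construction} and \ref{thm:anomaly}.

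\section{Notation and background} \label{sec:background}

\ssec{Topology}

\sssec{}

The \'etale cohomology of a complex algebraic stack with coefficients in $\ZZ/2$ does not see derived or nonreduced structure, and agrees with singular cohomology. For a quotient $R/G$, it is the equivariant cohomology of $R(\CC)$. The group $H^2$ classifies $\mu_2$-gerbes, and the gerbe of square roots of a line bundle $L$ has class $c_1(L)$.

\sssec{}

A \emph{quadratic bundle} $V$ is a vector bundle with a nondegenerate symmetric form, or equivalently an $\OO_m$-torsor. Since $\OO_m(\CC)$ retracts onto the compact orthogonal group, $V$ has Stiefel--Whitney classes satisfying the Whitney sum formula. The bundle is orientable if and only if $w_1(V)=0$. The spin structures lifting a given orientation form a $\mu_2$-gerbe of class $w_2(V)$.

\ssec{Quadratic complexes}

\sssec{}

Stacks are derived, algebraic and locally almost of finite type over $\CC$; our reference is \cite{GR}. Sheaves are allowed an additional $\ZZ/2$-grading, subject to the sign rule, and $\Pi$ is the parity shift. We put $\Lambda(E) := \Sym(\Pi E)$. The line $\ell := \Pi \CC[-1]$ has trivial self-braiding. Thus, for a vector bundle $Q$, the algebra $\Lambda(Q[-1])$ is a polynomial algebra on generators of degree $1$.

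\sssec{} \label{sssec:almost perfect}

An almost perfect complex vanishes if its (derived) fibers at all $\CC$-points vanish. It is a vector bundle if these fibers lie in degree $0$. If $Y$ is quasi-smooth and $N$ is almost perfect, then $\sHom(N,\omega_Y)$ is bounded below with coherent cohomology. We regard it as an ind-coherent sheaf through the equivalence $\IndCoh(Y)^+ \simeq \QCoh(Y)^+$.

\sssec{}

A form $q: \Sym^2 E \to \cO_Y$ defines a central extension of the abelian Lie superalgebra $\Pi E$ by $\cO_Y$. The \emph{Clifford algebra} $\Cl(E)$ is its enveloping algebra at central charge $1$. For a semi-free dg module with a strict form, it is given by the usual generators and relations.

The construction is functorial in $(E,q)$, commutes with base change, and sends orthogonal sums to tensor products. By the PBW theorem, $\Cl(E)$ has an exhaustive increasing filtration with associated graded $\Lambda(E)$. We identify $\Cl(E,q)^{\mathrm{op}} = \Cl(E,-q)$ with $\Cl(E,q)$ using $\sqrt{-1}$, so that duals of left modules are left modules.

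\sssec{} \label{sssec:surgery}

A \emph{quadratic complex} will mean a perfect complex $E$ of even rank and Tor-amplitude $[-1,1]$, with a form inducing an isomorphism $E \simeq E^\vee$. A \emph{surgery datum} on $E$ consists of a vector bundle $Q$, a map $j: Q[-1] \to E$ that is surjective on $H^1$, and a null-homotopy of the restriction of the form to $Q[-1]$. Set
$$
P := \on{fib}\big(E \xrightarrow{j^\vee} Q^\vee[1]\big),
\hspace{.6cm}
V := \on{cofib}\big(Q[-1] \to P\big),
$$
where the null-homotopy is used to lift $j$ to $P$. By algebraic surgery (\cite[I, \S 4]{Ranicki}, \cite[\S 2.4]{nine}), $V$ has a nondegenerate form, and the forms pulled back along $E \leftarrow P \to V$ are identified.

The complex $V$ is an extension of the connective complex $\on{cofib}(j)$ by $Q^\vee$. Being connective and self-dual, it is a quadratic bundle, of rank $\on{rk} E + 2\on{rk} Q$. The map $a: Q^\vee \to P \to V$ has isotropic image, because $Q^\vee \to P \to E$ is null.

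\sssec{} \label{sssec:Ranicki}

Let $A$ be an ordinary commutative $\CC$-algebra. Denote by $L_0(A)$ the cobordism group of bounded complexes of finitely generated \emph{free} $A$-modules with a nondegenerate symmetric form. We use the following facts from \cite{Ranicki}:
\begin{itemize}
\item surgery along a free module does not change the class in $L_0(A)$;
\item two free quadratic modules have the same class if and only if they become isometric after adding hyperbolic forms on free modules;
\item for a closed oriented surface with a local system of free symplectic $A$-modules, the class of $\RG[1]$ depends only on the bordism class of the pair.
\end{itemize}

\ssec{Local systems}

\sssec{}

Give $\Sigma$ its cell structure with one vertex, $2g$ edges and one face. Then $\LS_G$ is the quotient by $G$ of the derived fiber at $1$ of the product of commutators $\mu_g : G^{2g} \to G$. It is quasi-smooth, and vector bundles on it have no cohomology in positive degrees. A representation of $G$ defines a vector bundle on $\LS_G$ by restriction to the vertex; we denote both by the same letter.

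\sssec{} \label{sssec:V}

The skeleta filter $E_W$ with graded pieces $W[-1]$, $W^{2g}$ and $W[1]$. Let $j: W[-1] \to E_W$ be the inclusion of the cochains on the face. The restriction of the form lies in $H^2(\LS_G, \bigwedge^2 W^\vee) = 0$. Its null-homotopies, up to homotopy, form a torsor for $H^1(\LS_G, \bigwedge^2 W^\vee) = 0$. Hence $j$ extends to a surgery datum, uniquely up to isomorphism.

We denote the resulting quadratic bundle by $V_W$. Its formation is compatible with restriction along group homomorphisms and with orthogonal sums of representations.

\begin{lem} \label{lem:V}
There is an isomorphism of vector bundles $V_W \simeq W^{2g}$ under which $a: W \simeq W^\vee \to V_W$ is, up to sign, the coboundary map from $0$-cochains to $1$-cochains. At the trivial local system, the form on $V_W$ is the cup product form on $W \otimes H^1(\Sigma;\CC)$.
\end{lem}

\begin{proof}
By Poincar\'e duality, $j^\vee: E_W \to W[1]$ is, up to sign, restriction to the vertex. The bundle $V_W$ is the fiber of an extension of $j^\vee$ to $\on{cofib}(j)$. Such an extension is unique up to homotopy, as $H^1(\LS_G, W^\vee \otimes W)=0$. It is therefore the projection of $\on{cofib}(j) = [W \to W^{2g}]$ onto $W[1]$, which proves the first claim. At the trivial local system the differentials vanish, so both maps $H^0(E_W) \leftarrow H^0(P) \to V_W$ are bijective isometries.
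\end{proof}

\section{The Clifford perspective} \label{sec:spinors}

The size of the module \eqref{eqn:Fock} jumps with $\rho$, and becomes infinite where $W_\rho$ has invariants. In this section we show that these jumps cause no obstruction. The argument applies to any quadratic complex $E$ with a surgery datum, on any stack $Y$.

\ssec{Spinor modules}

\sssec{}

For $y \in Y(\CC)$, write $H^i := H^i(E_y)$. The cohomology of $\Cl(E_y)$ is the tensor product of $\Cl(H^0)$ and the Weyl algebra of $H^{-1} \oplus H^1$. Since $\dim H^0$ is even, $\Cl(H^0)$ has two simple supermodules, exchanged by $\Pi$. A \emph{standard module} is one of the form
$$
S(H^0) \otimes \Lambda(H^{-1}[1]),
$$
where $S(H^0)$ is a simple supermodule placed in degree $0$, the space $H^{-1}$ acts by multiplication, and $H^1$ acts by derivations.

A \emph{spinor module} for $E$ is a $\Cl(E)$-module $N$, almost perfect over $\cO_Y$, such that $H^*(N_y)$ is standard for every $y \in Y(\CC)$.

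\sssec{} \label{sssec:Morita}

A spinor module for a quadratic bundle $V$ is a super vector bundle $S$ with $\Cl(V) \simeq \sEnd(S)$. We call it a \emph{spinor bundle}. Every spin structure on $V$ provides one. If $S$ and $S'$ are spinor bundles, then $\sHom_{\Cl(V)}(S,S')$ is a super line bundle, and its tensor product with $S$ is $S'$.

\begin{thm} \label{thm:induction}
Let $E \leftarrow P \to V$ come from a surgery datum. The functor
$$
\Phi(S) := \Cl(E) \otimes_{\Cl(P)} S
$$
is an equivalence from spinor bundles for $V$ to spinor modules for $E$.
\end{thm}

\ssec{Proof of Theorem \ref{thm:induction}}

\sssec{}

The right adjoint of $\Phi$ is $\Psi(N) := \sHom_{\Cl(P)}(\Cl(V), N)$. The cofiber sequence $Q[-1] \to P \to V$ yields a map
$$
\Cl(P) \otimes_{\Lambda(Q[-1])} \cO_Y \longrightarrow \Cl(V),
$$
which is an isomorphism because it is so on associated gradeds. Hence the sheaf underlying $\Psi(N)$ is
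\begin{equation} \label{eqn:Koszul}
\Psi(N) \simeq \sHom_{\Lambda(Q[-1])}(\cO_Y, N).
\end{equation}
By the Koszul resolution, it has a finite filtration with graded pieces $\Pi^i \bigwedge^i Q^\vee \otimes N$. It follows that $\Psi$ preserves almost perfect objects and commutes with base change. The functor $\Phi$ also commutes with base change.

\sssec{}

Let $S$ be a spinor bundle. The PBW filtrations induce an exhaustive increasing filtration on $\Phi(S)$ with associated graded $\Lambda(Q^\vee[1]) \otimes S$. Its $m$-th piece is a vector bundle placed in degree $-m$, so $\Phi(S)$ is almost perfect.

To identify the fibers, we may take $Y = \Spec \CC$. Then $E$ is isomorphic to its cohomology, and $Q = H^1 \oplus Q'$ with $j$ vanishing on $Q'$. As in Section \ref{sssec:V}, the null-homotopy is unique up to homotopy. So the surgery datum is the orthogonal sum of the following three, and $S$ is a tensor product accordingly.
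\begin{itemize}
\item $E = H^0$ and $Q=0$. Here $\Phi$ is the identity.
\item $E = H^{-1}[1] \oplus H^1[-1]$ and $Q = H^1$. Here $P = H^1[-1]$, $V=0$ and $\Phi(\CC) = \Lambda(H^{-1}[1])$.
\item $E=0$ and $Q=Q'$. Here $P = (Q')^\vee$ is a Lagrangian subspace of $V$. The module $S$ is free of rank one over $\Lambda(P)$, so $\Phi(S)$ is a line in degree $0$.
\end{itemize}
Thus $\Phi(S)$ is a spinor module.

\sssec{}

Let $N$ be a spinor module and $y \in Y(\CC)$. The finite filtration of \eqref{eqn:Koszul} gives a spectral sequence
$$
\on{Ext}^i_{\Lambda(Q_y[-1])}\big(\CC, H^*(N_y)\big) \Longrightarrow H^*(\Psi(N)_y).
$$
Write $Q_y = H^1 \oplus Q'$ as above. The summand $Q'$ acts by zero on $H^*(N_y)$, while $\Lambda(H^{-1}[1])$ is the injective hull of $\CC$ over $\Lambda(H^1[-1])$. Therefore $\on{Ext}^i$ is $S(H^0) \otimes \bigwedge^i (Q')^\vee$, in internal degree $-i$.

All terms have total degree $0$. So $\Psi(N)_y$ lies in degree $0$ and has dimension
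$$
2^{\frac12 \dim H^0 + \dim Q'} = 2^{\frac12 \on{rk} V}.
$$
This is the dimension of a simple $\Cl(V_y)$-module. By Section \ref{sssec:almost perfect}, $\Psi(N)$ is a spinor bundle.

\sssec{}

On each fiber, the unit $S \to \Psi\Phi(S)$ is a map between simple modules. It is nonzero, being adjoint to the identity of $\Phi(S)_y \neq 0$. Hence the unit is an isomorphism.

Let $N'$ be the cone of the counit $\Phi\Psi(N) \to N$. It is almost perfect, and $\Psi(N')=0$ by the triangle identity. Now $\Psi(N')_y$ is obtained from $N'_y$ by successively taking the fibers of the operators of degree $1$ given by a basis of $Q_y$. On a nonzero bounded above complex, an operator of degree $1$ kills the top cohomology, so its fiber is again nonzero and bounded above. We conclude that $N'_y=0$ for all $y$, whence $N'=0$. \qed

\begin{cor} \label{cor:gerbe}
Suppose that $V$ is oriented, and let $\widetilde{Y} \to Y$ be its gerbe of spin structures. Then $\widetilde{Y}$ carries a spinor module for $E$ on which $\mu_2$ acts by the sign character. A spinor module exists on $Y$ if and only if $w_2(V)$ is algebraic, and it is then unique up to a super line bundle.
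\end{cor}

\begin{proof}
By Theorem \ref{thm:induction}, we may replace $E$ by $V$. The tautological spin structure on $\widetilde Y$ gives a spinor bundle $\widetilde S$ on which $\mu_2$ acts by the sign. If $w_2(V) = c_1(L)$, then $\widetilde Y$ is the gerbe of square roots of $L$, and $\widetilde S \otimes L^{1/2}$ descends to $Y$.

Conversely, a spinor bundle on $Y$ pulls back to $\widetilde S \otimes L'$, for a super line bundle $L'$ on which $\mu_2$ acts by the sign. The square of $L'$ descends to a line bundle $L$ on $Y$, and $L'$ identifies $\widetilde Y$ with the gerbe of square roots of $L$. Uniqueness was recalled in Section \ref{sssec:Morita}.
\end{proof}

\section{Excision for representation varieties} \label{sec:excision}

In view of Corollary \ref{cor:gerbe}, we need the first two Stiefel--Whitney classes of $V_W$. They are given by the following index formula.

\begin{thm} \label{thm:index}
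In $H^*(\LS_G;\ZZ/2)$, we have $w_1(V_W)=0$ and $w_2(V_W) = \kappa_W$.
\end{thm}

It is enough to treat $G = \Sp := \Sp(W)$, since all three classes are pulled back from that case. Let $R_g := \mu_g^{-1}(1) \subseteq \Sp^{2g}$ be the representation variety. As $B\Sp$ is $3$-connected, restriction from $\LS_{\Sp}$ to $R_g$ is bijective on $H^1$ and $H^2$. So we may work on $R_g$, with its classical topology.

\ssec{Gluing in a disk}

\sssec{}

The surface $\Sigma$ is obtained by gluing a disk to a surface with one boundary circle. Correspondingly, $R_g$ is the fiber product $\Sp^{2g} \times_{\Sp} \{1\}$. We compare it with the homotopy fiber product
$$
F_g := \big\{ (\rho,\gamma) \;:\; \rho \in \Sp^{2g},\ \gamma: [0,1] \to \Sp,\ \gamma(0) = \mu_g(\rho),\ \gamma(1) = 1 \big\},
$$
which contains $R_g$ as the locus of constant paths.

\sssec{} \label{sssec:F}

There is a fibration $\Omega\Sp \to F_g \to \Sp^{2g}$. The group $\Sp$ is $2$-connected with $\pi_3 = \ZZ$, and $\mu_g$ induces zero on homotopy groups. Hence $F_g$ is simply connected and $\pi_2(F_g) = \pi_2(\Omega \Sp) = \ZZ$.

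A point $(\rho,\gamma)$ defines an $\Sp$-bundle on $\Sigma$: take the flat bundle with holonomy $\rho$ outside the disk, and extend it over the disk using $\gamma$. Integrating $c_2$ over $\Sigma$ gives a class $\kappa \in H^2(F_g;\ZZ/2)$ that restricts to $\kappa_W$ on $R_g$. Over the generator $S^2 \to \Omega\Sp$, the bundle is pulled back along a degree one map $S^2 \times \Sigma \to S^4$ from a generator of $\pi_4(B\Sp)$, which has $c_2 = \pm 1$. Thus
\begin{equation} \label{eqn:homology of F}
H_1(F_g;\ZZ/2) = 0,
\hspace{.6cm}
\kappa: H_2(F_g;\ZZ/2) \xrightarrow{\ \simeq\ } \ZZ/2.
\end{equation}

\sssec{}

For a fixed $\tau \in R_h$, connected sum with $\tau$ defines a map
$$
s_\tau: (F_g,R_g) \longrightarrow (F_{g+h},R_{g+h}),
\hspace{.6cm}
(\rho,\gamma) \mapsto ((\rho,\tau),\gamma).
$$

\begin{lem} \label{lem:stable}
Pullback along $s_\tau$ preserves $\kappa$ and the Stiefel--Whitney classes of $V_W$.
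\end{lem}

\begin{proof}
The map $s_\tau$ is the identity on the fiber $\Omega\Sp$. It is therefore an isomorphism on $H_2$, and preserves $\kappa$ by \eqref{eqn:homology of F}.

Let $A = \CC[R_g]$ and let $\rho$ be the universal representation over $A$. Attaching a $1$-handle gives a bordism, with a local system, from the disjoint union of $\rho$ and $\tau$ to their connected sum. By Section \ref{sssec:Ranicki}, the quadratic modules $s_\tau^* V_W$ and $V_W \oplus (V_{W,\tau} \otimes A)$, which are free by Lemma \ref{lem:V}, have the same class in $L_0(A)$. So $s_\tau^*V_W$ and $V_W$ become isometric after adding constant quadratic bundles.
\end{proof}

\sssec{} \label{sssec:tau}

Choose $x_1,x_2$ generating a Zariski dense subgroup of $\Sp$, and put $\tau := (x_1,1,x_2,1) \in R_2$. In the second and fourth variables, the differential of the product of commutators $\Sp^4 \to \Sp$ at $\tau$ is
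$$
(\xi_1,\xi_2) \mapsto (\on{Ad} x_1 - 1)\xi_1 + (\on{Ad} x_2 - 1)\xi_2.
$$
This is surjective, as the adjoint representation has no coinvariants. Hence there are a neighborhood $\mathcal U$ of $1 \in \Sp$ and a continuous section $\sigma: \mathcal U \to \Sp^4$ of the product of commutators, with $\sigma(1) = \tau$.

\medskip

Our excision theorem says that the two fiber products agree once enough copies of $\tau$ have been added.

\begin{thm} \label{thm:excision}
For every $g$, the map
$$
\colim_m H_*(R_{g+2m};\ZZ/2) \longrightarrow \colim_m H_*(F_{g+2m};\ZZ/2),
$$
with colimits taken along $s_\tau$, is an isomorphism.
\end{thm}

\begin{rem}
For compact groups, a comparison of this kind, with an explicit range, follows from the Yang--Mills theory of Atiyah and Bott; see \cite{CGK}. The argument below is elementary and applies directly to the complex group.
\end{rem}

\ssec{Proof of Theorem \ref{thm:excision}}

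\sssec{}

We show that every class in $H_*(F_g,R_g;\ZZ/2)$ is killed by a power of $s_\tau$. Such a class is carried by a map
$$
f = (\rho,\gamma): (Z,Z_0) \longrightarrow (F_g,R_g)
$$
from a pair of finite complexes. It suffices to deform $s_\tau^m \circ f$ into $R_{g+2m}$ relative to $Z_0$, for some $m$.

\sssec{}

By compactness, there is $m$ such that $\gamma_z(t)^{-1}\gamma_z(t') \in \mathcal U$ for all $z \in Z$ and all $t,t'$ with $|t-t'| \leq 1/m$. For $t \in [0,1]$, put $t_i := \min(t, i/m)$ and
$$
u_i(z,t) := \gamma_z(t_{i-1})^{-1}\gamma_z(t_i),
\hspace{.6cm}
\rho_{z,t} := \big(\rho_z, \sigma(u_1(z,t)), \dots, \sigma(u_m(z,t))\big) \in \Sp^{2g+4m}.
$$
The product of commutators telescopes:
$$
\mu_{g+2m}(\rho_{z,t}) = \gamma_z(0)\, u_1(z,t) \cdots u_m(z,t) = \gamma_z(t).
$$
So $\rho_{z,t}$, together with the linearly reparametrized path $\gamma_z|_{[t,1]}$, is a point of $F_{g+2m}$.

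This defines a homotopy which starts at $s_\tau^m \circ f$ and ends in $R_{g+2m}$. For $z \in Z_0$ the path $\gamma_z$ is constant, so every $u_i(z,t)$ equals $1$ and the homotopy is stationary. \qed

\begin{cor} \label{cor:epsilon}
There is $\epsilon \in \ZZ/2$, independent of $g$, such that $w_1(V_W) = 0$ and $w_2(V_W) = \epsilon\, \kappa_W$ on $R_g$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:stable}, the class $w_i(V_W)$ defines a linear functional on $\colim_m H_i(R_{1+2m};\ZZ/2)$. By Theorem \ref{thm:excision} and \eqref{eqn:homology of F}, this colimit vanishes for $i=1$, and $\kappa$ identifies it with $\ZZ/2$ for $i=2$. This proves the claim for odd $g$. For even $g$, apply Lemma \ref{lem:stable} to the trivial representation $(1,1) \in R_1$.
\end{proof}

\section{A sphere of local systems on the torus} \label{sec:torus}

To finish the proof of Theorem \ref{thm:index}, we need one family on which $w_2(V_W)$ is nonzero. The family below will also show that $\kappa_W$ need not be algebraic.

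\ssec{The family}

\sssec{}

Take $g=1$, $G = \SL_2$ and $W = \CC^2$. Write $V := V_W$, and let $C \subseteq \SL_2^2$ be the variety of commuting pairs. We view the unit quaternions as a subgroup of $\SL_2$, and denote the imaginary units by $\mathbf{i}, \mathbf{j}, \mathbf{k}$.

Let $\TT := (\RR/2\pi\ZZ)^2$. Away from the four $2$-torsion points of $\TT$, set
$$
\nu(\theta,\varphi) := \frac{\mathbf{i} \sin\theta + \mathbf{j} \sin\varphi}{\sqrt{\sin^2\theta + \sin^2\varphi}},
$$
and define
\begin{equation} \label{eqn:family}
\tilde f(\theta,\varphi) := \big(\cos\theta + \nu \sin\theta,\ \cos\varphi + \nu \sin\varphi\big) \in C.
\end{equation}
Both sines vanish at the $2$-torsion points, so $\tilde f$ extends continuously to $\TT$. Since $\nu$ is odd, $\tilde f$ is even. It therefore descends to a map
$$
f: S^2 \simeq \TT/\{\pm 1\} \longrightarrow C.
$$

\begin{prop} \label{prop:sphere}
We have $f^*w_2(V) \neq 0$, whereas $f^*c_1(L) = 0$ for every algebraic line bundle $L$ on $C$. In particular, $w_2(V)$ is not algebraic on $C$.
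\end{prop}

\ssec{Proof of Proposition \ref{prop:sphere}}

\sssec{}

Replace $\nu$ in \eqref{eqn:family} by $\nu \cos t + \mathbf{k} \sin t$, for $0 \leq t \leq \pi/2$. This gives a homotopy from $\tilde f$ to the map $(\theta,\varphi) \mapsto (e^{\theta \mathbf{k}}, e^{\varphi \mathbf{k}})$. The latter factors through an algebraic map $\Gm^2 \to C$, and $\Gm^2$ has trivial Picard group. Hence $\tilde f^* c_1(L) = 0$ in integral cohomology. The projection $\TT \to S^2$ has degree $2$, so it is injective on $H^2(-;\ZZ)$, and $f^*c_1(L) = 0$.

\sssec{}

Let $p \in S^2$ be the image of the origin. It is the only point sent by $f$ to the trivial local system. A unit quaternion other than $1$ fixes no nonzero vector of $W$. By Lemma \ref{lem:V}, the map $a: W \to f^*V$ is therefore injective away from $p$. It defines there an isotropic $2$-frame in the rank $4$ bundle $f^*V$.

The group $\OO_4$ acts transitively on isotropic $2$-frames, with unipotent stabilizer. So the space of such frames is homotopy equivalent to $\OO_4$, and $a$ determines a trivialization of $f^*V$ away from $p$, up to homotopy. Trivialize the quadratic bundle $f^*V$ on a small disk around $p$. Then the restriction of $a$ to the boundary of the disk is the clutching loop, and $f^*w_2(V)$ is its class in $\pi_1(\SO_4) = \ZZ/2$.

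\sssec{}

The boundary of the disk is parametrized by $(\theta,\varphi) = (r\cos t, r\sin t)$, with $0 \leq t \leq \pi$. By Lemma \ref{lem:V}, the fiber of $f^*V$ at $p$ is $W \otimes \CC^2$, with the tensor product of two symplectic forms. As $r \to 0$, the frames $a/r$ converge uniformly, up to an overall sign, to
$$
w \mapsto \nu_t w \otimes (\cos t, \sin t),
\hspace{.6cm}
\nu_t := \mathbf{i} \cos t + \mathbf{j} \sin t.
$$
This loop is obtained from its initial frame by applying the path
$$
t \mapsto (\nu_t \nu_0^{-1},\ \text{rotation by } t) \in \SL_2 \times \SL_2 = \Spin_4.
$$
The path runs from $(1,1)$ to $(-1,-1)$, the nontrivial element of the kernel of $\Spin_4 \to \SO_4$. So the loop is essential, and $f^*w_2(V) \neq 0$. \qed

\ssec{Proof of Theorem \ref{thm:index}}

Let $\SL_2 \subseteq \Sp(W)$ act on $W$ as the sum of $\CC^2$ and a trivial representation. The restriction of $V_W$ to $C \subseteq R_1$ is the sum of $V$ and a constant quadratic bundle. By Proposition \ref{prop:sphere}, it has $w_2 \neq 0$. Hence $\epsilon = 1$ in Corollary \ref{cor:epsilon}. \qed

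\section{$L$-sheaves and the anomaly} \label{sec:surfaces}

By Theorem \ref{thm:index}, we can orient $V_W$. Let $\widetilde{\LS}_G$ be its gerbe of spin structures, which has class $\kappa_W$, and let $\widetilde S$ be the tautological spinor bundle. Our $L$-sheaf on $\widetilde{\LS}_G$ is
$$
\sHom\big(\Cl(E_W) \otimes_{\Cl(P)} \widetilde S,\ \omega\big).
$$
Parts (1) and (2) of Theorem \ref{thm:construction} now follow from Corollary \ref{cor:gerbe}. Reversing the orientation on a connected component only changes the parity there. So the normalized $L$-sheaves are those coming from spin structures on $V_W$, with any orientation.

\ssec{Polarized representations}

We prove Theorem \ref{thm:construction}(3). Let $W = X \oplus X^*$ and $r := \dim X$.

\sssec{}

The stack $\LS^X$ is the relative spectrum of $\Sym(K)$, where $K := \RG(\Sigma,X)^\vee$. Scaling $X$ defines a grading in which $K$ has weight $1$. The shearing in \eqref{eqn:BZSV} is the symmetric monoidal functor
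$$
M = \bigoplus_m M_m \ \longmapsto\ M^{\sh} := \bigoplus_m M_m \otimes \ell^{\otimes m}.
$$
Poincar\'e duality identifies $E_W$ with $K^\vee[1] \oplus K[-1]$, with the hyperbolic form.

\sssec{}

Write $\LS_G = \Spec(B)/G$, where $B$ is an equivariant commutative dg algebra concentrated in finitely many nonpositive degrees. This is possible since $\LS_G$ is quasi-smooth. The cells of $\Sigma$ give a model
$$
K = B \otimes \big(K_0 \oplus K_1[1] \oplus K_2[2]\big),
\hspace{.6cm}
K_0 = K_2 = X^*, \quad K_1 = (X^*)^{2g},
$$
in which the differential sends $K_i$ into the submodule generated by the $K_{i'}$ with $i' < i$. In this model, the surgery datum of Section \ref{sssec:V} is strict:
$$
Q = K_0 \oplus K_2^\vee,
\hspace{.5cm}
P = B \otimes \big(Q[-1] \oplus K_1 \oplus K_1^\vee\big),
\hspace{.5cm}
V_W = B \otimes (K_1 \oplus K_1^\vee).
$$

\sssec{}

Put $B_0 := B \otimes \Sym(K_0)$ and $B_1 := \Sym_B(K)$. The maps $B \to B_0 \to B_1$ factor $\pi$ as a closed embedding followed by the projection of a vector bundle of rank $r$. Hence $\pi_*\omega_{\LS^X} \simeq M \otimes \omega_{\LS_G}$, where
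$$
M := \Hom_{B_0}(B_1,B_0) \otimes \det K_0 [r].
$$
No resolution is needed here, as $B_1$ is semi-free over $B_0$.

A derivation $\partial$ of $B_1$ that preserves $B_0$ acts on $\Hom_{B_0}(B_1,B_0)$ by the graded commutator $\phi \mapsto [\partial,\phi]$. This action respects brackets, and the differential is given by the same formula. Thus $K^\vee$ acts on $M$ by constant vector fields, $K$ acts by multiplication, and both actions are maps of complexes. They satisfy the Heisenberg relations. Shearing turns $K \oplus K^\vee$ into $\Pi E_W$, so $M^{\sh}$ is a dg module over $\Cl(E_W)$.

\sssec{}

Ignoring differentials, we have
$$
M^{\sh} = B \otimes \Lambda\big(K_1^\vee \oplus Q[-1]\big) \otimes \Pi^r \det K_0,
$$
with $K_1^\vee$ and $Q$ acting by multiplication, and their duals by derivations. Its $B$-linear dual is the dg $\Cl(E_W)$-module
$$
N = B \otimes \Lambda\big(K_1 \oplus Q^\vee[1]\big) \otimes \Pi^r \det X.
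$$
It has finitely many generators in each degree and none in positive degrees, so it is semi-free over $B$. Since $B$ is bounded, $M^{\sh} = \Hom_B(N,B)$. Therefore $\cL_X \simeq \sHom(N,\omega_{\LS_G})$.

\sssec{}

The elements of $N$ annihilated by $Q$ form the dg submodule
$$
S = B \otimes \Lambda(K_1) \otimes \Pi^r \det X.
$$
It is stable under $\Cl(P)$, which acts through $\Cl(V_W)$, and it is a spinor bundle. As $Q^\vee$ acts on $N$ by multiplication, the PBW theorem shows that the map $\Cl(E_W) \otimes_{\Cl(P)} S \to N$ is bijective. This tensor product is the derived one, because $\Cl(E_W)$ is semi-free over $\Cl(P)$. So $N \simeq \Phi(S)$.

Finally, $\det K_1$ has the square root $(\det X)^{-g}$. It defines a spin structure on $K_1 \oplus K_1^\vee$, whose spinor bundle is
$$
\Lambda(K_1) \otimes (\det X)^{g} \simeq \Pi^r S \otimes (\det X)^{g-1}.
$$
Applying $\Phi$ and dualizing, we find that $\cL_X \otimes (\det X)^{1-g}$ is a normalized $L$-sheaf. This completes the proof of Theorem \ref{thm:construction}. \qed

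\ssec{Proof of Theorem \ref{thm:anomaly}}

Now $G$ is connected, with maximal torus $T$. Write the multiset of weights of $W$ as $\Xi \sqcup (-\Xi)$, so that
\begin{equation} \label{eqn:c2}
c_2(W)|_{BT} = -\sum_{\lambda \in \Xi} \lambda^2.
\end{equation}
For a root $\alpha$, let $\iota_\alpha: \SL_2 \to G$ be the associated homomorphism. By \eqref{eqn:c2}, we have $\iota_\alpha^* c_2(W) = m_\alpha\, c_2(\CC^2)$. Clearly (b) implies (a).

\sssec{(c) implies (b)}

Suppose that $c_2(W) = \beta^2$ modulo $2$. Expand the pullback of $\beta$ to $\LS_G \times \Sigma$ by the K\"unneth formula. Squaring is additive modulo $2$, and every class of positive degree on $\Sigma$ has square zero. So $\beta^2$ is pulled back from $\LS_G$, and $\kappa_W = 0$. The gerbe $\widetilde{\LS}_G$ therefore has a section.

\sssec{(d) implies (c)}

Let $\chi := \sum_{\lambda \in \Xi} \lambda$. Since $\langle \chi,\alpha^\vee \rangle \equiv m_\alpha$ modulo $2$, the reduction of $\chi$ kills the coroots. It defines a class
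$$
\beta \in \Hom(\pi_1 G,\ZZ/2) = H^2(BG;\ZZ/2).
$$
By \eqref{eqn:c2}, the classes $c_2(W)$ and $\beta^2$ agree on $BT$. It remains to see that $H^4(BG;\ZZ/2)$ injects into $H^4(BT;\ZZ/2)$.

As $\pi_3(BG)=0$, Whitehead's exact sequence \cite{Whitehead} gives $H_3(BG;\ZZ)=0$ and a natural exact sequence
$$
\pi_4(BG) \longrightarrow H_4(BG;\ZZ) \longrightarrow \Gamma(\pi_1 G) \longrightarrow 0,
$$
where $\Gamma$ is the universal quadratic functor. The group $H_4(BT;\ZZ) = \Gamma(\pi_1 T)$ surjects onto $\Gamma(\pi_1 G)$. The group $\pi_4(BG)$ is generated by the images of $\pi_4(B\SL_2)$ under the $\iota_\alpha$, and $H_4(B\Gm;\ZZ) \to H_4(B\SL_2;\ZZ)$ is bijective. So $H_4(BT;\ZZ) \to H_4(BG;\ZZ)$ is surjective, and the universal coefficient theorem gives the injectivity.

\sssec{(a) implies (d)} \label{sssec:necessity}

Suppose that $m_\alpha$ is odd. Fix any representation $\rho'$ in $G$ of the surface group of genus $g-1$, and consider the algebraic map
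$$
e: C \longrightarrow \Hom(\pi_1\Sigma, G),
\hspace{.6cm}
(y_1,y_2) \mapsto (\iota_\alpha(y_1), \iota_\alpha(y_2), \rho').
$$
By Lemma \ref{lem:stable} and Theorem \ref{thm:index},
$$
e^*\kappa_W = m_\alpha\, \kappa_{\CC^2} = w_2(V_{\CC^2}).
$$
This class is not algebraic, by Proposition \ref{prop:sphere}. Hence $\kappa_W$ is not algebraic on $\LS_G$, and Theorem \ref{thm:construction}(2) rules out an $L$-sheaf.

\sssec{Dense open substacks}

Suppose again that $m_\alpha$ is odd, and let $g \geq 3$. Let $R^\circ \subseteq \Hom(\pi_1\Sigma,G)$ be the open locus where $\mu_g: G^{2g} \to [G,G]$ is smooth; it is a smooth variety. Take
$$
\rho' := (x_1,1,x_2,1,1,\dots,1),
$$
with $x_1,x_2$ generating a Zariski dense subgroup of $[G,G]$. The computation of Section \ref{sssec:tau} shows that $e$ lands in $R^\circ$. By Section \ref{sssec:necessity}, $\kappa_W$ is not algebraic on $R^\circ$.

Assume that a dense open substack of $\LS_G$ carries an $L$-sheaf. By Theorem \ref{thm:construction}(2), we then have $\kappa_W = c_1(L)$ on a dense open subset $U \subseteq R^\circ$, for some line bundle $L$. Since $R^\circ$ is smooth, $L$ extends to $R^\circ$. By purity, the kernel of
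$$
H^2(R^\circ;\ZZ/2) \longrightarrow H^2(U;\ZZ/2)
$$
is spanned by the classes of the divisors contained in $R^\circ \setminus U$, and these are algebraic. So $\kappa_W$ is algebraic on $R^\circ$, a contradiction. \qed

\end{document}
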